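# Existence and nonexistence of m-ovoids in dual polar spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamberg, Lansdown and Lee proved that for $d\ge3$ every nontrivial $m$-ovoid of $\mathsf{DQ}(2d,q)$, $\mathsf{DW}(2d-1,q)$ or $\mathsf{DH}(2d-1,q^2)$ is a hemisystem. We show that the last two spaces have no nontrivial $m$-ovoid at all when the characteristic is less than $2d-1$. This proves their nonexistence conjecture for every field of characteristic 3. We also prove their existence conjecture in full: $\mathsf{DQ}(6,q)$ has hemisystems for every odd $q$. Finally, we construct hemisystems of $\mathsf{DQ}(8,q)$ for infinitely many $q$, and show that $\mathsf{DQ}(2d,q)$ has none when $d$ is large in terms of $q$.

## 1. Introduction

The points of a dual polar space of rank $d$ are the generators (maximal totally isotropic or totally singular subspaces) of a polar space of rank $d$. Its lines are the totally isotropic or totally singular $(d-1)$-spaces. All dimensions are vector space dimensions. In $\mathsf{DQ}(2d,q)$, $\mathsf{DW}(2d-1,q)$ and $\mathsf{DH}(2d-1,q^2)$ every line has $q+1$ points.

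An *$m$-ovoid* is a set of points meeting every line in exactly $m$ points. It is *nontrivial* if $0<m<q+1$, and a *hemisystem* if $m=(q+1)/2$.

### Previous results

Extending work of Segre, Cameron–Goethals–Seidel and Vanhove [15], Bamberg, Lansdown and Lee proved the following.

**Theorem 0** ([2, Theorem 1.1]). *For $d\ge3$, every nontrivial $m$-ovoid of $\mathsf{DQ}(2d,q)$, $\mathsf{DW}(2d-1,q)$ or $\mathsf{DH}(2d-1,q^2)$ is a hemisystem. In particular, none exists for even $q$.*

For $q\in\{3,5\}$ they showed by computer that $\mathsf{DQ}(6,q)$ has hemisystems and $\mathsf{DW}(5,q)$ has none. The case $q=3$ had been announced by De Bruyn and Vanhove. They made two conjectures [2, §4].

- **Conjecture W.** $\mathsf{DW}(5,q)$ has no hemisystem, for any $q$.
- **Conjecture Q.** $\mathsf{DQ}(6,q)$ has a hemisystem for every odd $q$.

Bamberg and Lansdown [1] reproved Theorem 0 using a vanishing Krein parameter, and listed the existence of these hemisystems as a long-standing open problem. Xu, Feng and Yu [17] recently determined when that Krein parameter vanishes in all classical dual polar spaces. This method forces an $m$-ovoid to contain half of the points, but does not decide whether it exists. The hemisystems of parabolic quadrics in [13] satisfy a weaker condition: they contain half of the generators on each *point of the quadric* (see [6]).

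To my knowledge, for odd $q$ and $d\ge3$, existence had been decided only in the computer cases above and in the symplectic and Hermitian spaces containing $\mathsf{DW}(5,3)$ or $\mathsf{DW}(5,5)$ as a full subgeometry.

### New results

**Theorem 1.** *Let $q$ be a power of the prime $p$. If $d\ge3$ and $p<2d-1$, then $\mathsf{DW}(2d-1,q)$ and $\mathsf{DH}(2d-1,q^2)$ have no nontrivial $m$-ovoid.*

The condition depends only on the characteristic. For $q=3^h$ it covers every $d\ge3$. Thus Conjecture W holds in characteristic 3, and Vanhove's problem on hemisystems of $\mathsf{DH}(5,q^2)$ [16, Appendix B, Problem 7] has a negative answer there.

**Theorem 2.**

*(a) For every odd prime power $q$, the space $\mathsf{DQ}(6,q)$ has at least $2^{q(q-1)/2}$ hemisystems.*

*(b) If $q=3$, or $q$ is a prime with $q\equiv1\pmod3$, then $\mathsf{DQ}(8,q)$ has a hemisystem.*

Part (a) proves Conjecture Q. With Theorem 0, it shows that $\mathsf{DQ}(6,q)$ has a nontrivial $m$-ovoid **if and only if** $q$ is odd and $m=(q+1)/2$. Part (b) appears to give the first examples of rank 4.

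Let $\mathrm{HJ}(k,r)$ be the Hales–Jewett number for $k$ letters and $r$ colours [10].

**Theorem 3.** *If $d\ge \mathrm{HJ}(q^2,q^4)+2$, then $\mathsf{DQ}(2d,q)$ has no nontrivial $m$-ovoid.*

So for each $q$, only finitely many of the spaces in Theorem 0 have a nontrivial $m$-ovoid. I do not settle Conjecture W in characteristic $p\ge5$.

By Theorem 0 we may assume throughout that $q$ is odd, and we need only consider hemisystems. Write $F=\mathbb F_q$. Call a function on the generators *balanced* if its sum over every line of the dual polar space is zero. Hemisystems correspond exactly to balanced functions with values in $\{1,-1\}$.

## 2. Proof of Theorem 1

Extension of scalars embeds $\mathsf{DW}(2d-1,q)$ in $\mathsf{DH}(2d-1,q^2)$, and lines have $q+1$ points in both. A hemisystem of the latter therefore restricts to one of the former [2, §1]. So let $q=p^h$, $d\ge3$ and $p<2d-1$, and suppose that $f$ is a balanced $\pm1$-valued function on $\mathsf{DW}(2d-1,q)$.

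We compute a quadratic expression in the Fourier coefficients of $f$ and find that its $p$-adic valuation is $h$. We then show that the integrality of $f$ forces this valuation to be at least $h+1$. The second step uses Dwork's splitting function [8]. For related $p$-adic results on the lattice spanned by Hermitian generators, see [11]; they are not used here.

### 2.1. Notation

Let $K=\mathbb F_{q^2}$ and $\bar z=z^q$. Let $\zeta\in\overline{\mathbb Q}_p$ be a primitive $p$-th root of unity, and put $\psi(a)=\zeta^{\operatorname{Tr}_{F/\mathbb F_p}a}$ for $a\in F$. Let $\nu$ be the valuation with $\nu(p)=1$.

The Artin–Hasse series
$$E(X)=\exp\Big(\sum_{i\ge0}X^{p^i}/p^i\Big)$$
lies in $1+X+X^2\mathbb Z_p[[X]]$. Hence there is $\pi\in\mathbb Z_p[\zeta]$ with $E(\pi)=\zeta$ and $\nu(\pi)=1/(p-1)$. Choose $\varpi$ with $\varpi^2=\pi$ and put $\rho=\varpi^{p-1}$. Then
$$\nu(\varpi)=\frac1{2(p-1)},\qquad \nu(\rho)=\frac12 .$$

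Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$ containing $\zeta$, $\varpi$ and the $(q^2-1)$-th roots of unity. Let $[\,\cdot\,]:K\to\mathcal O$ be the multiplicative Teichmüller lift, with $[0]=0$ and the convention $0^0=1$.

For $a\in\mathbb F_{p^n}\subseteq K$, Dwork's formula reads
$$\zeta^{\operatorname{Tr}_{\mathbb F_{p^n}/\mathbb F_p}a}=\prod_{j=0}^{n-1}E\big(\pi[a]^{p^j}\big).\tag{1}$$
Indeed, $\tau=\sum_{j<n}[a]^{p^j}\in\mathbb Z_p$ lifts the trace, and $\prod_{j<n}E(X[a]^{p^j})=E(X)^\tau$ as power series. Now put $X=\pi$.

### 2.2. Fourier coefficients

Use the symplectic form $\xi'(a)-\xi(a')$ on $F^d\oplus(F^d)^*$. For a subspace $A\le F^d$ and a symmetric bilinear form $B$ on $A$, let $f(A,B)$ be the value of $f$ at the generator
$$\{(a,\xi): a\in A,\ \xi|_A=B(a,\cdot)\}.$$

Let $l\in(F^d)^*$ be nonzero on $A$, and put $A'=A\cap\ker l$. Summing $f$ over the $q+1$ generators containing the $(d-1)$-space $\{(a,\xi):a\in A',\ \xi|_A=B(a,\cdot)\}$ gives
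$$\sum_{t\in F}f(A,B+t\,l\otimes l)=-f(A',B|_{A'}).\tag{2}$$

Let $S(A)$ be the space of symmetric tensors in $A\otimes A$, that is, of symmetric $d\times d$ matrices with column space in $A$. Since $p$ is odd, the natural pairing $\langle T,B\rangle$ between $S(A)$ and the symmetric forms on $A$ is perfect. So there is a unique expansion
$$f(A,B)=(-q)^{-\dim A}\sum_{T\in S(A)}C_A(T)\,\psi(\langle T,B\rangle).$$
In these terms, (2) says
$$\sum_{T\in S(A),\ T(l,l)=0}C_A(T)\,\psi(\langle T,B\rangle)=\sum_{T\in S(A')}C_{A'}(T)\,\psi(\langle T,B\rangle).$$
Comparing coefficients gives two facts.

- For $T\in S(A)$, the number $C(T)=C_A(T)$ does not depend on $A$.
- $C(T)=0$ if some $l$ satisfies $T(l,l)=0$ and $Tl\ne0$.

Thus $C$ is supported on forms that are anisotropic modulo their radical. Every anisotropic quadratic space over $F$ embeds in the plane $K$ with form $2z\bar z$. The forms in question are therefore exactly
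$$T_z=(z_i\bar z_k+\bar z_iz_k)_{i,k},\qquad z\in K^d.$$
By Witt's theorem, the fibres of $z\mapsto T_z$ are the orbits of the group
$$G=\{z\mapsto uz,\ z\mapsto u\bar z\ :\ u^{q+1}=1\}.$$
The orbit $Gz$ has size $1$, $q+1$ or $2(q+1)$ according as $T_z$ has rank $0$, $1$ or $2$. Define $G$-invariant functions on $K^d$ by
$$\varphi_\pm(z)=C(\pm T_z)/|Gz|.$$

Averaging $f(A,B)^2=1$ over $B$ gives $\sum_{T\in S(A)}C(T)C(-T)=q^{2\dim A}$. For $\dim A=0,1,2$, the sum over those $T$ with column space exactly $A$ is therefore, respectively,
$$1,\qquad q^2-1,\qquad q^4-1-(q+1)(q^2-1)=(q^2-1)(q^2-q).$$
Dividing by the orbit sizes and summing over $A$, we obtain
$$\Sigma:=\sum_{z\in K^d}\varphi_+(z)\varphi_-(z)=q^d+\frac{q(q-1)^2}{2}\binom d2_{\!q}.$$
The Gaussian coefficient is $1$ modulo $p$, so
$$\nu(\Sigma)=h.\tag{3}$$

Let $R$ be the $\mathcal O$-span of the functions $e_B(z)=\psi(\langle T_z,B\rangle)$, where $B$ runs over the symmetric forms on $F^d$. It is a ring, because $e_Be_{B'}=e_{B+B'}$. Since $\sum_z\varphi_\pm(z)e_B(z)=(-q)^df(F^d,\pm B)$, we have
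$$\sum_z\varphi_\pm(z)\,r(z)\in q^d\mathcal O\qquad\text{for all }r\in R.\tag{4}$$

### 2.3. Elements of the ring $R$

For a function $g$ on $K^d$, write $\bar g(z)=g(\bar z)$. For $1\le i,k\le d$ and $j$ modulo $2h$, define
$$Z_{i,j}=\varpi[z_i]^{p^j},\qquad t_{ik,j}=Z_{i,j}\bar Z_{k,j}+\bar Z_{i,j}Z_{k,j}.$$
Then $\bar Z_{i,j}=Z_{i,j+h}$, $\ t_{ik,j+h}=t_{ik,j}$, and
$$\rho\,Z_{i,j+1}=Z_{i,j}^{\,p}.\tag{5}$$
Let $R_0$ be the $\mathcal O$-algebra generated by all the $t_{ik,j}$. Every $r\in R_0$ satisfies $\bar r=r$.

**Lemma 4.** $R_0\subseteq R$.

*Proof.* Let $J$ be the ideal of $R_0$ generated by the $t_{ik,j}$. Functions in $J^n$ take values in $\pi^n\mathcal O$. Every $\mathcal O$-submodule of $\mathcal O^{K^d}$ is $p$-adically closed.

For $\lambda\in F$, the following functions are of the form $e_B$, and (1) expands them:
$$\psi(\lambda z_i\bar z_i)=\prod_{j=0}^{h-1}E\big([\lambda]^{p^j}t_{ii,j}/2\big),$$
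$$\psi\big(\lambda(z_i\bar z_k+\bar z_iz_k)\big)=\prod_{j=0}^{h-1}E\big([\lambda]^{p^j}a_j\big)\,E\big([\lambda]^{p^j}\bar a_j\big),\qquad a_j=Z_{i,j}\bar Z_{k,j}.$$

The coefficient of $X^n$ in $E(Xa_j)E(X\bar a_j)$ is a symmetric homogeneous polynomial of degree $n$ in $a_j,\bar a_j$ over $\mathbb Z_p$. It is therefore a polynomial in $a_j+\bar a_j=t_{ik,j}$ and $a_j\bar a_j=t_{ii,j}t_{kk,j}/4$, and it lies in $J^n$.

Hence both displayed functions lie in $R\cap R_0$, and each is congruent modulo $J^2$ to
$$1+\sum_{j=0}^{h-1}[\lambda]^{p^j}y_j,$$
where $y_j=t_{ii,j}/2$ or $y_j=t_{ik,j}$, respectively. Multiply by $[\lambda]^{-p^j}/(q-1)$ and sum over $\lambda\in F^*$. The integers $0,1,p,\dots,p^{h-1}$ are distinct modulo $q-1$, so the result is an element of $R\cap R_0$ congruent to $y_j$ modulo $J^2$.

Taking products of these elements gives $J^n\subseteq(R\cap R_0)+J^{n+1}$ for all $n\ge0$. Thus $R_0\subseteq R+J^n$ for every $n$. Since $R$ is closed, the lemma follows. ∎

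A *monomial of level $j$* is a product of factors $Z_{i,j}$ and $\bar Z_{i,j}$, with $j$ fixed. Its *weight* is the number of unbarred factors minus the number of barred factors. Let $P_j(n)$ be the $R_0$-span of the functions given by monomials of level $j$ and weight $n$. Clearly $P_j(n)P_j(n')\subseteq P_j(n+n')$. Put $w(n)=|n|$ for $n\ne0$, and $w(0)=2$.

**Lemma 5.**

*(a) $\rho^{w(n)}P_{j+1}(n)\subseteq P_j(pn)$.*

*(b) If $g\in P_j(0)$, then $g+\bar g\in R_0$.*

*Proof.* Fix a level and omit it from the notation. We have
$$2Z_iZ_k\bar Z_l=t_{il}Z_k+t_{kl}Z_i-t_{ik}Z_l,$$
together with the conjugate identity. These reduce any monomial of degree at least 3 containing both kinds of factor to monomials of smaller degree and the same weight.

So for $n\neq0$, the module $P_j(n)$ is spanned over $R_0$ by monomials of weight $n$ and degree $|n|$. The module $P_j(0)$ is spanned by $1$ and the $Z_i\bar Z_k$. This gives (b). Applying (5) to each factor of a spanning monomial of level $j+1$ gives (a). ∎

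For $\alpha\in\{0,\dots,q^2-1\}^d$, put $m_\alpha(z)=\prod_i[z_i]^{\alpha_i}$. Let $s(\alpha)$ be the sum of all base-$p$ digits of all the $\alpha_i$. The next proposition is where the hypotheses on $p$ and $d$ enter.

**Proposition 6.** *If $q+1$ divides $\sum_i\alpha_i$, then*
$$\rho^{(d-1)h-1}\,\varpi^{s(\alpha)}\,(m_\alpha+\bar m_\alpha)\in R.$$

*Proof.* Write $\alpha_i=\sum_{j=0}^{2h-1}\alpha_{ij}p^j$ in base $p$, and read $j$ modulo $2h$. Put
$$M=\varpi^{s(\alpha)}m_\alpha,\qquad M_j=\prod_iZ_{i,j}^{\alpha_{ij}}\bar Z_{i,j}^{\alpha_{i,j+h}},\qquad n_j=\sum_i(\alpha_{ij}-\alpha_{i,j+h}).$$
Then $M_j$ has level $j$ and weight $n_j$, and $M=M_aM_{a+1}\cdots M_{a+h-1}$ for every $a$. Also $n_{j+h}=-n_j$ and $|n_j|\le d(p-1)$. Define
$$c_j=\frac{n_j+pn_{j+1}+\dots+p^{h-1}n_{j+h-1}}{q+1}.$$
Directly from this definition,
$$c_{j+h}=-c_j,\qquad c_j=n_j+pc_{j+1},\qquad |c_j|\le \frac{d(q-1)}{q+1}<d.$$

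The numerator of $c_0$ is congruent to $\sum_i\alpha_i$ modulo $q+1$, so $c_0$ is an integer. By the recurrence and periodicity, every $c_j$ is an integer. As $d\ge3$, it follows that $w(c_j)\le d-1$ for all $j$. Lemma 5(a) and the recurrence give
$$g\in P_{j+1}(c_{j+1})\ \Longrightarrow\ \rho^{w(c_{j+1})}\,g\,M_j\in P_j(c_j).\tag{6}$$

By Lemmas 4 and 5(b), it suffices to find $a$ and an integer $e<(d-1)h$ with $\rho^eM\in P_a(0)$.

*Case 1: $c_a=0$ for some $a$.* Then $c_{a+h}=0$, so $M_{a+h-1}\in P_{a+h-1}(c_{a+h-1})$. Apply (6) $h-1$ times, descending to level $a$. This gives $\rho^eM\in P_a(0)$ with $e\le(d-1)(h-1)$.

*Case 2: no $c_j$ is zero.* Since $c_{j+h}=-c_j$, there is $a$ with $c_ac_{a+1}<0$. Then $n_a=c_a-pc_{a+1}$ has the sign of $c_a$, and
$$|n_a|=|c_a|+p|c_{a+1}|.$$
So we can factor $M_a=M'M''$ into monomials of level $a$ with weights $c_a$ and $-pc_{a+1}$.

Regarded as a monomial of level $a+h$, the factor $M'$ has weight $-c_a=c_{a+h}$. Starting from $M'$, apply (6) $h-1$ times to reach $P_{a+1}(c_{a+1})$. Apply Lemma 5(a) once more to reach $P_a(pc_{a+1})$, and then multiply by $M''$. We obtain
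$$\rho^eM\in P_a(0),\qquad e=\sum_{j=a+1}^{a+h}|c_j|\le(d-1)h.$$
If $e=(d-1)h$, then $|c_a|=|c_{a+1}|=d-1$, and so
$$(p+1)(d-1)=|n_a|\le d(p-1).$$
This says $p\ge2d-1$, contrary to hypothesis. Hence $e<(d-1)h$. ∎

### 2.4. The contradiction

Put $S^\pm_\alpha=\sum_z\varphi_\pm(z)m_\alpha(z)$. By invariance under $z\mapsto uz$, this vanishes unless $q+1$ divides $\sum_i\alpha_i$. By invariance under $z\mapsto\bar z$, it equals $\frac12\sum_z\varphi_\pm(m_\alpha+\bar m_\alpha)$. So (4) and Proposition 6 give, for every $\alpha$,
$$\nu(S_\alpha^\pm)\ge dh-\frac{(d-1)h-1}{2}-\frac{s(\alpha)}{2(p-1)}.\tag{7}$$

Let $N=q^2-1$. For $x,y\in K$, orthogonality of the characters of $K^*$ gives
$$\mathbf 1_{x=y}=1-[x]^N-[y]^N+\frac{q^2}{N}[x]^N[y]^N+\frac1N\sum_{a=1}^{N-1}[x]^a[y]^{N-a}.$$
We have $s(a)+s(N-a)=2h(p-1)$ for $0\le a\le N$. Hence each term $\gamma[x]^a[y]^b$ on the right satisfies
$$\nu(\gamma)\ge\frac{s(a)+s(b)}{2(p-1)}-h.$$
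Multiplying over the $d$ coordinates, we get
$$\mathbf 1_{z=z'}=\sum_{\alpha,\beta}\gamma_{\alpha\beta}\,m_\alpha(z)m_\beta(z'),\qquad \nu(\gamma_{\alpha\beta})\ge\frac{s(\alpha)+s(\beta)}{2(p-1)}-dh.$$
Therefore $\Sigma=\sum_{\alpha,\beta}\gamma_{\alpha\beta}S^+_\alpha S^-_\beta$. By (7), every term has valuation at least
$$2dh-\big((d-1)h-1\big)-dh=h+1.$$
This contradicts (3) and proves Theorem 1. ∎

## 3. Proof of Theorem 2

Bamberg, Law and Penttila [3] obtained hemisystems in rank 2 by partitioning the generators into hyperbolic quadrics; see also [6]. We use signed sums of hyperbolic quadrics that are allowed to overlap.

### 3.1. Balanced functions from a reflection

Let $(\hat V,b)$ be a hyperbolic symmetric bilinear space of dimension $2d+2$ over $F$. Let $e$ be a nonsingular vector, $\sigma$ the reflection in $e$, and $V=e^\perp$. The generators of $V$ are the points of $\mathsf{DQ}(2d,q)$.

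Fix one of the two families $\mathcal F$ of generators of $\hat V$. Every totally singular $d$-space lies in exactly one member of $\mathcal F$. In particular, each generator $L$ of $V$ lies in a unique $\hat L\in\mathcal F$. The map $L\mapsto\hat L$ is a bijection, with inverse $S\mapsto S\cap V$.

**Lemma 7.** *For every singular $u\in\hat V$, the function $L\mapsto\mathbf 1_{u\in\hat L}-\mathbf 1_{\sigma u\in\hat L}$ is balanced.*

*Proof.* If $u\in V$, the function is zero. Otherwise let $M\le V$ be a totally singular $(d-1)$-space. The number of members of $\mathcal F$ containing $M$ and $u$ is $1$ if $u\perp M$, and $0$ if not. The same holds for $\sigma u$. Since $\sigma$ fixes $M$, we have $u\perp M$ if and only if $\sigma u\perp M$. ∎

Call $v$ a *unit vector* if $b(v,v)=1$. Call a nondegenerate space *good* if there is a function $g$ from its unit vectors to $\{1,-1\}$ such that

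- $g$ is odd, that is, $g(-v)=-g(v)$; and
- $g$ has sum $\pm1$ on every nonempty affine subspace consisting of unit vectors.

**Lemma 8.** *Suppose that $b(e,e)=-1$ and $V=A\perp B$, where $A$ and $B$ are good and have dimensions $d+1$ and $d$. Then $\mathsf{DQ}(2d,q)$ has a hemisystem.*

*Proof.* Combine the two given functions into a function $g$ on the unit vectors of $V$, equal to zero outside $A\cup B$. For a generator $L$ of $V$, put
$$L^+=\{v\in V:v+e\in\hat L\},\qquad f(L)=\sum_{v\in L^+}g(v).$$
The set $L^+$ is a coset of $L$ consisting of unit vectors. Since $\sigma(v+e)=-(-v+e)$ and $g$ is odd, $f$ is a linear combination of the functions in Lemma 7. So $f$ is balanced.

We claim that $L^+$ meets exactly one of $A$ and $B$. Take perpendicular spaces inside $V$. The coset $L^+$ spans the one-dimensional space $L^\perp/L$. Hence $L^+$ meets $A$ if and only if $L^\perp\cap A\ne L\cap A$, and likewise for $B$.

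Put $i=\dim(L\cap A)$ and $j=\dim(L\cap B)$. Then
$$\dim(L^\perp\cap A)=\dim(L+B)^\perp=j+1,\qquad \dim(L^\perp\cap B)=\dim(L+A)^\perp=i.$$
The differences $j+1-i$ and $i-j$ are nonnegative and sum to $1$. This proves the claim.

Thus $f(L)$ is the sum of $g$ over a single affine subspace of unit vectors in $A$ or in $B$, and so $f(L)=\pm1$. ∎

We will use the following observation. If $v+U$ is an affine subspace of unit vectors, then $U$ is totally singular and $v\perp U$. Consequently $U+\langle v+e\rangle$ is totally singular when $b(e,e)=-1$.

### 3.2. Rank 3

**Lemma 9.** *The four-dimensional elliptic space $A$ is good.*

*Proof.* Fix a nonzero singular vector $n_0\in A$ and an odd function $\kappa:F^*\to\{1,-1\}$. For a unit vector $v\notin n_0^\perp$, put $g(v)=\kappa(b(v,n_0))$.

The unit vectors in $n_0^\perp$ form a union of cosets of $\langle n_0\rangle$. Negation permutes these cosets and fixes none of them. On one coset from each pair, choose $q$ signs with sum $1$. Extend to the other coset by oddness.

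Since $A$ has Witt index 1, it remains only to check affine lines $v+\langle n\rangle$ of unit vectors. Here $n$ is singular and $v\perp n$. If $\langle n\rangle=\langle n_0\rangle$, the sum is $\pm1$ by construction. Otherwise $b(n,n_0)\ne0$, so $b(\cdot,n_0)$ takes each value of $F$ exactly once on the line. The nonzero values contribute $\sum_{t\ne0}\kappa(t)=0$, and the remaining point contributes $\pm1$. ∎

*Proof of Theorem 2(a).* Let $\hat V=A\perp A'$, where both summands are four-dimensional and elliptic. Then $\hat V$ is hyperbolic. Choose $e\in A'$ with $b(e,e)=-1$, and put $B=A'\cap e^\perp$.

The unit vectors $v\in B$ correspond to the singular points $\langle v+e\rangle$ of $A'$ outside $B$. There are $(q^2+1)-(q+1)=q^2-q$ of them. They contain no affine line, because $A'$ has Witt index 1. So each of the $2^{q(q-1)/2}$ odd sign functions $g$ on them shows that $B$ is good. Lemmas 8 and 9 give a hemisystem for each choice.

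Every unit vector $v\in B$ lies in some $L^+$, and then $f(L)=g(v)$. Hence these hemisystems are distinct. ∎

### 3.3. Rank 4

Both constructions use the fact that if three nonzero real numbers sum to zero, then their signs sum to $\pm1$. Standard facts on root lattices are taken from [5]. Roots have norm $(r,r)=2$.

*Proof of Theorem 2(b) for $q=3$.* Let $A=E_6/3E_6^*$, with $b(x,y)=-(x,y)\bmod3$. This space has dimension 5. The simple roots of a $D_5$ subsystem have Gram determinant $-4\equiv-1$ with respect to $b$. So $A$ is nondegenerate, and $A\perp\langle e\rangle$, with $b(e,e)=-1$, has determinant 1 and is elliptic.

Hence $A$ has $|Q^-(5,3)|-|Q(4,3)|=112-40=72$ unit vectors, and they contain no affine plane. These vectors are the images of the 72 roots. Indeed, the images are distinct because $3E_6^*$ has minimal norm 12, while a difference of two roots has norm at most 8.

If three roots map onto an affine line, their pairwise inner products are $-1$ modulo 3, and so equal $-1$. The three roots therefore sum to zero. Give positive roots the sign $1$ and negative roots the sign $-1$. This shows that $A$ is good.

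Let $B$ be four-dimensional and elliptic. Then $A\perp B\perp\langle e\rangle$ is hyperbolic, and Lemmas 8 and 9 apply. ∎

The second construction is inspired by the ovoids that Conway, Kleidman and Wilson [4] obtained from the $E_8$ lattice. Put $\Lambda=E_8\perp A_2$. We need two standard facts.

**(i)** Each nontrivial coset of $\Lambda$ in $\Lambda^*$ contains exactly three vectors of norm $2/3$, and their sum is zero.

**(ii)** Every positive definite even lattice of rank 10 and determinant 3 is isometric to $\Lambda$.

Fact (i) is immediate from the hexagonal lattice $A_2$. For (ii), Milgram's formula shows that such a lattice has the discriminant form of $A_2$. It therefore glues with $E_6$ to give an even unimodular lattice of rank 16. By Witt's classification this is $E_8\perp E_8$ or $D_{16}^+$, and the latter has no $E_6$ root subsystem. The orthogonal complement of $E_6$ in $E_8\perp E_8$ is $\Lambda$.

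*Proof of Theorem 2(b) for a prime $q=p\equiv1\pmod3$.* Let $\hat V=\Lambda^*/p\Lambda^*\cong\Lambda/p\Lambda$. This space has dimension 10 and determinant 3. It is hyperbolic because $-3$ is a square modulo $p$.

Choose $e\in A_2^*$ of norm $2/3$. The reflection $\sigma$ in $e$ preserves $\Lambda$, and $-\sigma$ preserves the coset $e+\Lambda$. We use the notation of §3.1 for the images of $e$ and $\sigma$ modulo $p$. Put
$$U=\{u\in e+\Lambda:(u,u)=2p/3\}.$$
This set is finite, and its elements are singular modulo $p$. None of them is proportional to $e$, since $p$ is not a rational square. So we can choose a real vector $\lambda\perp e$ with $(\lambda,u)\ne0$ for all $u\in U$. Define
$$f(L)=\sum_{u\in U,\ (u\bmod p)\in\hat L}\operatorname{sgn}(\lambda,u).$$
The involution $-\sigma$ preserves $U$ and reverses these signs. By Lemma 7, $f$ is balanced.

Fix $L$. Let $\Gamma'$ be the preimage of $\hat L$ in $\Lambda^*$, and put $\Gamma=\Gamma'\cap\Lambda$. Then $[\Lambda:\Gamma]=p^5$ and $[\Gamma':\Gamma]=3$. Equip both lattices with the form $(\cdot,\cdot)/p$.

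Since $\hat L$ is totally singular, $\Gamma$ is even and pairs integrally with $\Gamma'$. Its determinant is $3p^{10}/p^{10}=3$, so its dual is $\Gamma'$. The set $\Gamma'\cap(e+\Lambda)$ contains $pe$ and is a nontrivial coset of $\Gamma$.

By (i) and (ii), this coset contains exactly three vectors of $U$, and they sum to zero. Hence $f(L)=\pm1$. ∎

## 4. Proof of Theorem 3

Ramsey theory was applied to a related problem on Grassmann graphs by Ihringer [12]; see also [9].

Suppose that $f$ is a balanced $\pm1$-valued function on $\mathsf{DQ}(2d,q)$. We use an identity of De Bruyn and Vanhove [7, Theorem 3.2], which is the case $i=3$ of the design-orthogonality used in [2, §3]. If $x$ and $y$ are points at distance 3, then
$$q\big(f(x)+f(y)\big)+\sum_z f(z)=0,\tag{8}$$
where $z$ runs over the $2(q^2+q+1)$ interior points of the shortest paths from $x$ to $y$.

Take the quadratic form $\xi(a)+t^2$ on triples $(a,t,\xi)\in F^d\oplus F\oplus(F^d)^*$. For $A\le F^d$, $l\in A^*$ and an alternating form $\beta$ on $A$, the subspace
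$$L(A,l,\beta)=\{(a,l(a),\xi):a\in A,\ \xi|_A=\beta(a,\cdot)-l(a)l\}$$
is a generator. Write $f(A,l,\beta)$ for its value under $f$. Its distance from $x=L(0,0,0)$ is $\dim A$.

For $A'\le A$, the generator $L(A',l|_{A'},\beta|_{A'})$ meets $L(A,l,\beta)$ in dimension at least $d-\dim A+\dim A'$. It therefore lies on a shortest path from $x$ to $L(A,l,\beta)$. For a three-dimensional subspace $W$, these restrictions account for all the points in (8), so
$$q\big(f(x)+f(W,l,\beta)\big)+\sum_{0\ne A\subsetneq W}f(A,l|_A,\beta|_A)=0.\tag{9}$$

**Lemma 10.** *For every two-dimensional $A\le F^d$, there is $l\in A^*$ such that $\beta\mapsto f(A,l,\beta)$ is not constant.*

*Proof.* Suppose that $f(A,l,\beta)=k(l)$ for all $l$ and $\beta$. Fix $l$ and a nonzero $a\in A$. For each of the $q$ functionals $l'$ with $l'(a)=l(a)$, there is a unique alternating form $\beta'$ with $\beta'(a,\cdot)=l(a)(l'-l)$.

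The $q$ generators $L(A,l',\beta')$, together with $L(\langle a\rangle,l|_{\langle a\rangle},0)$, all contain the $(d-1)$-space of vectors in $L(A,l,0)$ whose first component lies in $\langle a\rangle$. They therefore form a line. It follows that $k$ has sum $\pm1$ on each of the $q^2+q$ affine lines of $A^*$.

Each point of $A^*$ lies on $q+1$ affine lines, and two distinct points lie on exactly one. Thus
$$q^2+q=\sum_{\ell}\Big(\sum_{l\in\ell}k(l)\Big)^2=q\sum_lk(l)^2+\Big(\sum_lk(l)\Big)^2\ge q^3,$$
which is impossible. ∎

Let $N=\mathrm{HJ}(q^2,q^4)\le d-2$, and let $e_1,\dots,e_d$ be a basis of $F^d$. To a word $((s_i,t_i))_{i=1}^N$ over the alphabet $F^2$, associate the vectors
$$v=e_1+\sum_is_ie_{i+2},\qquad w=e_2+\sum_it_ie_{i+2}.$$
By Lemma 10, choose $l,\beta_+,\beta_-$ on $A=\langle v,w\rangle$ with $f(A,l,\beta_+)=1$ and $f(A,l,\beta_-)=-1$. Colour the word by
$$\big(l(v),\ l(w),\ \beta_+(v,w),\ \beta_-(v,w)\big)\in F^4.$$

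By the Hales–Jewett theorem there is a monochromatic combinatorial line. It gives independent vectors $v,w,u$ such that all $q^2$ pairs $(v+su,\,w+tu)$ have the same colour, say $(l_1,l_2,b_+,b_-)$.

On $W=\langle v,w,u\rangle$, define $l$ by $l(v)=l_1$, $l(w)=l_2$ and $l(u)=0$. Define alternating forms $\beta_\pm$ with $\beta_\pm(v,w)=b_\pm$ and with $u$ in the radical.

Subtract equation (9) for $\beta_-$ from equation (9) for $\beta_+$. Both forms vanish on one-dimensional subspaces and on two-dimensional subspaces containing $u$, so those terms cancel. The remaining subspaces are the $q^2$ spaces $\langle v+su,w+tu\rangle$, and each contributes $2$. Hence
$$q\big(f(W,l,\beta_+)-f(W,l,\beta_-)\big)+2q^2=0.$$
The first term has absolute value at most $2q<2q^2$. This contradiction proves Theorem 3. ∎

## References

1. J. Bamberg, J. Lansdown, Implications of vanishing Krein parameters on Delsarte designs, with applications in finite geometry, *Algebr. Comb.* 6 (2023), 197–212.
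2. J. Bamberg, J. Lansdown, M. Lee, On $m$-ovoids of regular near polygons, *Des. Codes Cryptogr.* 86 (2018); arXiv:1612.07187.
3. J. Bamberg, M. Law, T. Penttila, Tight sets and $m$-ovoids of generalised quadrangles, *Combinatorica* 29 (2009).
4. J. H. Conway, P. B. Kleidman, R. A. Wilson, New families of ovoids in $O_8^+$, *Geom. Dedicata* 26 (1988).
5. J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.
6. A. Cossidente, G. Marino, F. Pavese, V. Smaldore, On regular systems of finite classical polar spaces, arXiv:2103.09336.
7. B. De Bruyn, F. Vanhove, Inequalities for regular near polygons, with applications to $m$-ovoids, *European J. Combin.* 34 (2013).
8. B. Dwork, On the zeta function of a hypersurface, *Publ. Math. IHÉS* 12 (1962).
9. Y. Filmus, Boolean degree one functions on the Grassmann scheme, arXiv:2606.23465.
10. A. W. Hales, R. I. Jewett, Regularity and positional games, *Trans. Amer. Math. Soc.* 106 (1963).
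11. S. Harashita, An explicit form of the standard conjecture of Hodge type for Hermitian varieties, with $p$-adic applications, arXiv:2610.01731.
12. F. Ihringer, The classification of Boolean degree 1 functions in high-dimensional finite vector spaces, *Proc. Amer. Math. Soc.* 152 (2024).
13. J. Lansdown, A. C. Niemeyer, A family of hemisystems on the parabolic quadrics, arXiv:1908.08886.
14. J. Milnor, D. Husemoller, *Symmetric Bilinear Forms*, Springer, 1973 (for Milgram's formula and Witt's theorems).
15. F. Vanhove, A Higman inequality for regular near polygons, *J. Algebraic Combin.* 34 (2011).
16. F. Vanhove, *Incidence geometry from an algebraic graph theory point of view*, PhD thesis, Ghent University, 2011.
17. L. Xu, T. Feng, S. Yu, On the nonexistence of Steiner systems in finite classical polar spaces, arXiv:2612.10412.
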